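\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sg}{\mathfrak{S}}

\begin{document}
\pagestyle{plain}
\title{An elementary proof of piecewise polynomiality for double Hurwitz numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Double Hurwitz numbers enumerate covers of the Riemann sphere whose
branching is prescribed over two points and simple elsewhere. Goulden,
Jackson and Vakil proved that, for covers of genus $g$ with $m$ and $n$
points in the two special fibres, these numbers are piecewise polynomial
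in the ramification orders, of degree exactly $4g-3+m+n$ along every ray.

We give a short proof directly from the description by permutations.
Erasing the letters that no transposition moves leaves finitely many
factorizations, and the ways of putting the letters back are counted by
a telescoping sum. No ribbon graphs, tropical covers, lattice point
theorems or characters are needed. The argument locates the walls, is
valid on the walls themselves, and applies equally to monotone and mixed
double Hurwitz numbers.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\al=(\al_1,\dots,\al_m)$ and $\be=(\be_1,\dots,\be_n)$ be sequences
of positive integers with the same sum $d$. Consider the connected genus
$g$ covers of $\mathbb{CP}^1$ with ramification orders $\al_i$ at $m$
labelled points over $0$, orders $\be_j$ at $n$ labelled points over
$\infty$, and simple branching over $r=2g-2+m+n$ further fixed points.
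Their number, each cover weighted by the reciprocal of the order of its
automorphism group, is the {\em double Hurwitz number} $H^g_{\al,\be}$.

Our aim is to prove the Piecewise Polynomiality Theorem of Goulden,
Jackson and Vakil \cite[Thm.\ 2.1]{gjv} in full, by elementary counting.

\subsection{Motivation from the geometry of double Hurwitz numbers}
The theorem says that $H^g_{\al,\be}$, for fixed $g$, $m$, $n$, is
piecewise polynomial of degree $4g-3+m+n$. In \cite{gjv} this serves as
evidence that double Hurwitz numbers are intersection numbers on a
compactified universal Picard variety, whose dimension is predicted by
the degree. The exact degree is therefore an essential part of the
statement. The usual proofs translate the problem into another setting
and then draw on a general theory, either that of lattice points in
varying polytopes or that of the infinite wedge. We shall see that
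both the polynomiality and the degree can be read from the permutations.

\subsection{Summary of results}
In Section~\ref{pp} we state the theorem (Thm.\ \ref{main}) and prove it.
A cover is encoded by an equation $\tau_r\cdots\tau_1\si=\ga$ in $\Sg_d$,
in which the $\tau_i$ are transpositions. However large $d$ may be, the
$\tau_i$ move at most $2r$ letters. Erasing the other letters leaves one
of finitely many {\em cores} $C$, and gives
\begin{equation}\label{coreformula}
\boxed{H^g_{\al,\be}=\sum_C\frac{\left|W_{\al,\be}(G_C)\right|}{k(C)!}}
\end{equation}
(Lemma~\ref{erase}). Here $k(C)$ is the number of letters of $C$, and
$W_{\al,\be}(G_C)$ is the set of positive integer edge weightings of a
bipartite graph $G_C$ with vertex sums $\al$ and $\be$. This graph has at
most $4g-3+m+n$ independent circuits (Lemma~\ref{rank}). Pushing weight
around a circuit turns a sum over weightings into sums of the same kind
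for smaller graphs, and raises the degree of the summand by at most one
(Lemma~\ref{telescope}). We end with forests, which have at most one
weighting. Finally, one explicit family of factorizations shows that the
degree is attained (Lemma~\ref{lower}).

In Section~\ref{mixed} we observe that the same proof covers monotone and
mixed double Hurwitz numbers (Cor.\ \ref{mixedcor}).

\subsection{Earlier proofs of piecewise polynomiality}
The closest earlier argument is the original one \cite[Sect.\ 2.1]{gjv}.
It encodes a cover as a ribbon graph with integers at its corners, proves
that the resulting polytopes are integral, and applies theorems of
Ehrhart and McMullen. We take from it the plan of sorting covers into
finitely many types, each contributing the number of solutions of a
linear system. Indeed, the cores with exactly $2r$ letters may be viewed
as ribbon graphs; see \cite{jribbon} for a dictionary between ribbon
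graphs and permutations.

Cavalieri, Johnson and Markwig \cite[Sect.\ 3]{cjm2} combine their
tropical formula \cite{cjm1} with a general result on sums of polynomials
over integral polytopes, which they relate to repeated use of Bernoulli's
formula for power sums. By studying a family of hyperplane arrangements
they also determine the walls, previously found in genus $0$ in
\cite{ssv}. Johnson \cite{jwedge} uses characters and the infinite wedge
to obtain a formula in each open chamber. His method is extended in
\cite{ssz,ggn,hkl}. There are also an approach through the double
ramification cycle \cite{cm}, an inductive proof of a slightly weaker
statement \cite[Thm.\ 6.6]{cd}, and a bijective proof in genus $0$
\cite{dps}. The last of these solves for the weights on a bipartite
forest just as we do below.

Both of our devices have antecedents. Discarding unmoved letters is the
idea behind the polynomiality theorems of Farahat and Higman \cite{fh}
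and of Ivanov and Kerov \cite{ik} for products of conjugacy classes. The
statement of Lemma~\ref{telescope} belongs to the known theory of
(weighted) vector partition functions; see \cite{st,cjm2}. Milev
\cite{mi} treats vector partition functions in an elementary way, by
combining Bernoulli sums with partial fractions. The saving here comes
from summing along a circuit. The boundary terms are then sums over
weightings of subgraphs, so a single induction gives the polynomials, the
walls and the degree bound together.

\subsection{Notation and background}
We fix $g\geq0$ and $m,n\geq1$, and put
\[
r=2g-2+m+n,\qquad D=4g-3+m+n=2r+1-m-n.
\]
Permutations are composed from right to left, and fixed points count as
cycles. Graphs may have multiple edges and isolated vertices. We say
{\em circuit} for a cycle in a graph; two parallel edges form a circuit.

\subsubsection{Factorizations.}
A {\em factorization} on the letters $1,\dots,d$ is a tuple
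$(\si,\tau_1,\dots,\tau_r,\ga)$ of elements of $\Sg_d$, together with
labellings of the cycles of $\si$ and of $\ga$, such that
\begin{enumerate}
\item[F1.] the $\tau_i$ are transpositions, and $\ga=\pi\si$ where
$\pi=\tau_r\cdots\tau_1$;
\item[F2.] no proper non-empty set of letters is invariant under all of
$\si,\tau_1,\dots,\tau_r$;
\item[F3.] $\si$ has $m$ cycles, labelled $1,\dots,m$, and $\ga$ has $n$
cycles, labelled $1,\dots,n$.
\end{enumerate}
It has {\em type} $(\al,\be)$ if cycle $i$ of $\si$ has length $\al_i$
and cycle $j$ of $\ga$ has length $\be_j$, for all $i$ and $j$. The
classical description of covers by monodromy \cite{hur} reads as follows.

\begin{proposition}[Hurwitz]
The number of factorizations of type $(\al,\be)$ is $d!\,H^g_{\al,\be}$.
\end{proposition}

This is often taken as the definition of $H^g_{\al,\be}$. It is the only
result that we use without proof.

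\subsubsection{Cells.}
We regard $H^g_{\al,\be}$ as a function on the set of
$(\al,\be)\in\Z_{>0}^m\times\Z_{>0}^n$ with $\sum\al_i=\sum\be_j$. For
$I\subseteq\{1,\dots,m\}$ and $J\subseteq\{1,\dots,n\}$, write
$\al_I=\sum_{i\in I}\al_i$ and $\be_J=\sum_{j\in J}\be_j$. Two points of
the domain lie in the same {\em cell} if each of the linear forms
$\al_I-\be_J$ has the same sign ($+$, $0$ or $-$) at both. There are
finitely many cells. They are the sets of lattice points in the open
chambers cut out by the {\em walls} $\al_I=\be_J$, and in the relatively
open faces of these chambers. For each positive integer $t$, the points
$(\al,\be)$ and $(t\al,t\be)$ lie in the same cell.

\subsubsection{Weightings.}
All our graphs are bipartite, with vertices $A_1,\dots,A_m$ on one side
and $B_1,\dots,B_n$ on the other. For such a graph $G$ with edge set $E$,
let $W(G)=W_{\al,\be}(G)$ be the finite set of $z\in\Z_{>0}^E$ satisfying
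\begin{equation}\label{vertex}
\sum_{e\text{ at }A_i}z_e=\al_i\quad(1\leq i\leq m),\qquad
\sum_{e\text{ at }B_j}z_e=\be_j\quad(1\leq j\leq n).
\end{equation}
If $G$ has $\kappa$ components, its number of independent circuits is
$h(G)=|E|-m-n+\kappa$. Deleting an edge lowers $h$ by one if the edge
lies on a circuit, and otherwise leaves $h$ unchanged.

\section{Piecewise polynomiality}\label{pp}

When $r=0$, that is, $(g,m,n)=(0,1,1)$, we have $H^0_{(d),(d)}=1/d$,
which is homogeneous of degree $D=-1$. As in \cite{gjv}, we set this case
aside and assume from now on that $r>0$.

\begin{theorem}[Piecewise polynomiality]\label{main}
\quad
\begin{enumerate}
\item[(a)] On each cell, $H^g_{\al,\be}$ is given by a polynomial in
$\al_1,\dots,\al_m,\be_1,\dots,\be_n$ of degree at most $D=4g-3+m+n$.
\item[(b)] For every $(\al,\be)$, the function $t\mapsto H^g_{t\al,t\be}$
on the positive integers is a polynomial of degree exactly $D$.
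\end{enumerate}
\end{theorem}

Part (b) is the assertion in \cite[Thm.\ 2.1]{gjv} that the leading term
does not vanish.

\subsection{Proof of Theorem \ref{main}}
Call a letter of a factorization {\em active} if some $\tau_i$ moves it.
A {\em core} is a factorization $C$, of any type, in which every letter
is active. Its number of letters $k(C)$ is at most $2r$, so there are
finitely many cores. The graph $G_C$ has one edge for each letter of $C$.
This edge joins $A_i$ to $B_j$ if the letter lies in cycle $i$ of $\si$
and in cycle $j$ of $\ga$.

\begin{lemma}[Erasing letters]\label{erase}
Formula \eqref{coreformula} holds, the sum being over all cores.
\end{lemma}

\begin{proof}
Take a factorization of type $(\al,\be)$ with $k$ active letters. Since
$k>0$, F2 shows that every cycle of $\si$ contains an active letter.
Break the cycles of $\si$ just before each active letter. This gives $k$
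{\em strings}, each consisting of an active {\em head} followed by zero
or more inactive letters. Now $\pi$ fixes the inactive letters and
permutes the heads. Hence $\ga=\pi\si$ runs along each string just as
$\si$ does, and if $\si$ sends the last letter of a string to the head
$x$, then $\ga$ sends it to the head $\pi(x)$. So the cycles of $\ga$ are
made of the same strings.

Erase the inactive letters from the cycles of $\si$ and $\ga$, and rename
the heads $1,\dots,k$ in increasing order. By the preceding description,
F1 and F3 still hold. Invariant sets are unions of strings, and passing
to heads matches them with the invariant sets after erasure, so F2 holds
after erasure if and only if it holds before. We obtain a core $C$, and
the lengths of the strings form an element $z$ of $W(G_C)$.

Conversely, let $C$ be a core on $k$ letters and let $z\in W(G_C)$, so
that $\sum z_e=d$. Arrange $1,\dots,d$ into a sequence of strings of
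lengths $z_1,\dots,z_k$ whose heads increase. There are $d!/k!$ ways to
do so. Substituting the $e$th string for the letter $e$ in the cycles of
$\si$ and $\ga$, and its head for $e$ in the $\tau_i$, reverses the
construction. Thus each pair $(C,z)$ comes from exactly $d!/k!$
factorizations of type $(\al,\be)$.
\end{proof}

For example, if $\si=(1\,5\,2\,7)(3\,6\,4)$, $\tau_1=(1\,3)$ and
$\tau_2=(2\,3)$, then $\ga=(1\,5\,3\,6\,4)(2\,7)$. The strings are
$1\,5$, \ $2\,7$ and $3\,6\,4$. The core has $\si=(1\,2)(3)$ and
$\ga=(1\,3)(2)$, and $z=(2,2,3)$.

\begin{lemma}\label{rank}
For every core $C$ we have $h(G_C)\leq D$, with equality only if
$k(C)=2r$.
\end{lemma}

\begin{proof}
Let $G_C$ have $k$ edges and $\kappa$ components, so that
$D-h(G_C)=2r+1-k-\kappa$. If $\kappa=1$, the claim follows from
$k\leq 2r$. Suppose that $\kappa>1$, and let $X$ be the set of letters in
one component. It is invariant under $\si$ and $\ga$, hence under $\pi$.
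By F2, some $\tau_i=(x\,y)$ has $x\in X$ and $y\notin X$; take the
largest such $i$. An earlier transposition must also move $x$, since
otherwise $\pi(x)=\tau_r\cdots\tau_{i+1}(y)\notin X$. So each component
contains a letter occurring in at least two of the transpositions.
Counting the $2r$ occurrences gives $k+\kappa\leq2r$, and $h(G_C)<D$.
\end{proof}

\begin{lemma}[Telescoping around a circuit]\label{telescope}
Let $G$ be a bipartite graph with edge set $E$, and let
$p\in\Q[z_e:e\in E]$ have degree at most $\delta$. On each cell,
$\sum_{z\in W_{\al,\be}(G)}p(z)$ is given by a polynomial in $(\al,\be)$
of degree at most $\delta+h(G)$.
\end{lemma}

\begin{proof}
We use induction on $|E|$. Suppose first that $G$ is a forest. Removing
leaves one at a time shows that \eqref{vertex} has a solution in $\Z^E$
if and only if $\al_I=\be_J$ whenever $I,J$ index the vertices of a
component. The solution is then unique: $z_e=\al_I-\be_J$, where now
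$I,J$ index the component of $G-e$ containing the $A$-end of $e$. The
cell determines whether this solution exists and whether it is positive.
So on each cell the sum is either $0$, or $p$ evaluated at fixed linear
forms in $(\al,\be)$.

Now suppose that $G$ has a circuit. Its length is even, so we may place
its edges alternately in two non-empty sets $E_+$ and $E_-$. Let
$c\in\Z^E$ be $\pm1$ on $E_\pm$ and $0$ elsewhere. Adding $c$ to $z$
preserves \eqref{vertex}. Choose a polynomial $q$ of degree at most
$\delta+1$ with
\[
q(z+c)-q(z)=p(z).
\]
(Take linear coordinates in which $c=(1,0,\dots,0)$. Expand $p$ in the
binomial coefficients $\binom{x}{i}$ of the first coordinate $x$, and
replace each $\binom{x}{i}$ by $\binom{x}{i+1}$.)

Let $W_\pm$ be the set of integer solutions of \eqref{vertex} that are
positive outside $E_\pm$ and have minimum $0$ on $E_\pm$. Starting from
$u\in W_+$, add $c$ repeatedly until an entry on $E_-$ vanishes. This
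takes $\ell=\min_{e\in E_-}u_e\geq1$ steps, and ends at
$v=u+\ell c\in W_-$. Subtracting $c$ reverses the process, so
$u\mapsto v$ is a bijection from $W_+$ to $W_-$. The intermediate points
$u+sc$, $0<s<\ell$, lie in $W(G)$, and every $z\in W(G)$ arises in this
way exactly once, with $s=\min_{e\in E_+}z_e$. Since
$\sum_{0<s<\ell}p(u+sc)=q(v)-q(u+c)$, we obtain
\begin{equation}\label{tele}
\sum_{z\in W(G)}p(z)=\sum_{v\in W_-}q(v)-\sum_{u\in W_+}q(u+c).
\end{equation}
Sorting vectors by their set $Z$ of zero entries identifies $W_\pm$ with
the disjoint union of the sets $W(G-Z)$, for
$\emptyset\neq Z\subseteq E_\pm$. Each such graph $G-Z$ has fewer edges
than $G$, and $h(G-Z)\leq h(G)-1$. By induction, the right side of
\eqref{tele} is polynomial on each cell, of degree at most
$(\delta+1)+(h(G)-1)$.
\end{proof}

Part (a) of the theorem follows from Lemmas~\ref{erase} and \ref{rank}
and the case $p=1$ of Lemma~\ref{telescope}. For part (b) we need only
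exhibit enough factorizations.

\begin{lemma}\label{lower}
For all $(\al,\be)$,
\begin{equation}\label{lowerbound}
H^g_{\al,\be}\geq\frac1d\left(\frac{d^2(d^2-1)}{12}\right)^{g}
\prod_{i=2}^m(\al_1+\cdots+\al_i)\prod_{j=2}^n(\be_1+\cdots+\be_j).
\end{equation}
\end{lemma}

\begin{proof}
Multiplying a permutation $\rho$ on the left by $(x\,y)$ joins the cycles
of $x$ and $y$ if these are different. If instead $y=\rho^s(x)$ in a
cycle of length $L$, with $0<s<L$, it cuts that cycle into
$(x\ \rho(x)\ \cdots\ \rho^{s-1}(x))$ and a cycle of length $L-s$. We
build factorizations in three stages.

First choose $\si$ with its labels, in $d!/(\al_1\cdots\al_m)$ ways. For
$i=2,\dots,m$, join cycle $i$ to the cycle formed from its predecessors,
in $(\al_1+\cdots+\al_{i-1})\al_i$ ways. Altogether this stage offers
$(d-1)!\prod_{i=2}^m(\al_1+\cdots+\al_i)$ choices. The product is now a
$d$-cycle, so F2 holds.

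Next cut the $d$-cycle and rejoin the two pieces, $g$ times over. Each
time there are $\frac12\sum_{s=1}^{d-1}d\,s(d-s)=d^2(d^2-1)/12$ choices.

Finally, for $j=n,\dots,2$, cut a cycle of length $\be_j$ from the one
unlabelled cycle, in $\be_1+\cdots+\be_j$ ways, and label it $j$. Label
the remaining cycle $1$.

We have used $(m-1)+2g+(n-1)=r$ transpositions, and different choices
give different factorizations of type $(\al,\be)$. Now divide by $d!$.
\end{proof}

The points $(t\al,t\be)$ all lie in one cell, so by part (a),
$H^g_{t\al,t\be}$ is a polynomial in $t$ of degree at most $D$. At
$(t\al,t\be)$, the right side of \eqref{lowerbound} is asymptotic to a
positive multiple of $t^{-1+4g+(m-1)+(n-1)}=t^D$. This proves part (b),
and with it Theorem~\ref{main}. \qed

\medskip
\noindent{\em Remarks.}

\noindent{\em 1.} As an illustration of \eqref{coreformula}, take
$(g,m,n)=(0,2,2)$. Let $\mu$ be the least of $\al_1,\al_2,\be_1,\be_2$,
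and let $\sum'$ denote summation over the pairs $(i,j)$ with
$\al_i+\be_j<d$. The cores contribute as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|l|}\hline
$k(C)$ & $G_C$ & total contribution\\ \hline
$2$ & two disjoint edges & $\delta_{\al_1,\be_1}+\delta_{\al_1,\be_2}$\\
$3$ & path with three edges & $3\sum'1$\\
$4$ & the same path, middle edge doubled & $2\sum'(d-\al_i-\be_j-1)$\\
$4$ & circuit with four edges & $2(\mu-1)$\\ \hline
\end{tabular}
\end{center}
Both on and off the walls, the total is
$2(d-\mu)=2\max(\al_1,\al_2,\be_1,\be_2)$, in agreement with
\cite[Sect.\ 2]{gjv}. The first row shows that $G_C$ can be disconnected
although the cover is connected.

\noindent{\em 2.} We do not reprove the later refinements of the theorem:
the parity of the polynomials and the wall-crossing formulae
\cite{cjm2,jwedge}, and the absence of terms of degree less than
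$2g-3+m+n$, which was conjectured in \cite{gjv} and proved in
\cite{jwedge}.

\section{Application: monotone and mixed double Hurwitz numbers}\label{mixed}

Write $\max\tau$ for the larger letter moved by a transposition $\tau$.
For $0\leq s\leq r$, let $d!\,H^{g,s}_{\al,\be}$ be the number of
factorizations of type $(\al,\be)$ with
\begin{equation}\label{monotone}
\max\tau_1\leq\cdots\leq\max\tau_s.
\end{equation}
These are the {\em mixed} double Hurwitz numbers of Goulden, Guay-Paquet
and Novak \cite{ggn}, with labelled cycles; $s=r$ is the {\em monotone}
case. Their polynomiality in chambers is proved in \cite{ggn,hkl} through
characters and the infinite wedge, and is studied in \cite{hahn} through
monodromy graphs with colours and counters. Here no new construction is
required.

\begin{corollary}\label{mixedcor}
Both parts of Theorem~\ref{main} hold for $H^{g,s}_{\al,\be}$. Moreover,
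on each cell $s!\,H^{g,s}_{\al,\be}-H^g_{\al,\be}$ is given by a
polynomial of degree less than $D$.
\end{corollary}

\begin{proof}
In Lemma~\ref{erase} the active letters were renamed in increasing order,
so a factorization satisfies \eqref{monotone} if and only if its core
does. Hence $H^{g,s}_{\al,\be}$ is the part of the sum
\eqref{coreformula} coming from such cores, and (a) follows as before.

By Lemmas~\ref{rank} and \ref{telescope}, cores with fewer than $2r$
letters contribute only in degrees less than $D$. In a core with $2r$
letters the transpositions are disjoint. Reordering $\tau_1,\dots,\tau_s$
then changes neither $\ga$ nor $G_C$, and exactly one of the $s!$
orderings satisfies \eqref{monotone}. This proves the last assertion,
and (b) now follows from Theorem~\ref{main}(b).
\end{proof}

\end{document}
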